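\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\V}{\mathcal{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\oV}{\overline{V}}
\newcommand{\uV}{\underline{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Money Burning and Mediated Communication\\ at Every Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Does a Sender need a large budget to gain from burning money through a mediator? Liu and Yu proved that, under transparent motives and for generic Receiver payoffs, his value either equals the cheap-talk value or rises strictly with the budget, provided the budget exceeds the range of his payoffs. We remove the proviso: for generic Receiver payoffs, this alternative holds at every budget and every prior. Under their particular genericity condition, it holds at every budget when there are three types or the prior lies outside a null set, but it fails in a four-type example. We give a sharp threshold for the remaining cases. We also find, for almost every prior, the budget at which burning starts to pay. Finally, we prove sharp bounds on the gain from extra budget, and show that the loss from a budget $C$ is $\sigma^2/C+o(1/C)$, where $\sigma^2$ is a payoff variance under cautious persuasion.

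\medskip
\noindent\textbf{Keywords:} mediated communication, money burning, cheap talk, limited liability

\noindent\textbf{JEL Classification:} D82, D83
\end{abstract}

\section{Introduction}\label{sec:intro}

How much must a Sender be able to burn before burning helps him? Suppose that he cares only about the Receiver's action, and that he reports his type to a mediator. The mediator follows a rule fixed in advance, which sends a message to the Receiver and publicly destroys up to $C$ units of the Sender's money. Let $\V_C$ be the Sender's best equilibrium payoff, net of what is burned, and let $\V_{CT}$ be his best payoff under cheap talk. A larger budget cannot hurt him. The issue is whether it helps strictly, and by how much.

The main theorem of \citet{LY} gives the following alternative for two budgets $C_1<C_2$:
\begin{equation}\tag{D}\label{eq:D}
\text{either}\quad \V_{C_2}>\V_{C_1}\qquad\text{or}\quad \V_{C_2}=\V_0=\V_{CT}.
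\end{equation}
They prove it under a generic condition on the Receiver's payoffs, when both budgets exceed the range $R$ of the Sender's payoffs. They dispense with this threshold only for two types. With more types, their theorem concerns a Sender who can stake more than the whole decision is worth to him. It does not cover a modest fee or deposit.

Our main result, Theorem~\ref{thm:main}, is that for generic Receiver payoffs \eqref{eq:D} holds for all $0\le C_1<C_2\le\infty$, with any number of types, any Sender payoffs and any prior. The genericity condition is a part of the usual nondegeneracy condition for bimatrix games. The theorem also settles what happens under Liu and Yu's own condition. No threshold is needed with at most three types, or at priors outside finitely many hyperplanes. In all other cases it is enough that the \emph{larger} budget exceed
\[
\bar C=\V_{CT}-(\text{the lowest payoff of a type under full disclosure}),
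\]
which is at most $R$. These statements are sharp. With four types, the value can be constant on $[0,\bar C]$ and strictly above $\V_{CT}$ (Proposition~\ref{prop:counter}).

The argument is geometric. If the value is flat at a level above cheap talk, then some proper face of the belief simplex contains a \emph{cliff}: a hyperplane across which the Sender's payoff jumps by at least the budget. Moreover, the Receiver's best responses must change along the cliff. This requires one of her indifference surfaces to stay flat where another meets it, which does not happen for generic payoffs.

The alternative \eqref{eq:D} leaves open which of its two cases occurs. Theorem~\ref{thm:start} decides this for almost every prior. Consider the beliefs at which the Receiver is willing to take an action worth more than $\V_{CT}$ to the Sender. If they form a half-space, burning starts to pay exactly when the budget exceeds the gap between $\V_{CT}$ and the next action payoff. Otherwise every positive budget pays.

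We then turn to magnitudes, which Liu and Yu list as a direction for future work. The reporting constraints are preserved when net payoffs undergo a fractional linear transformation and messages are suitably reweighted. This turns a mechanism for one budget into a mechanism for another. It yields upper and lower bounds on $\V_{C_2}-\V_{C_1}$ that need no assumption on the Receiver and are attained in two-type games (Theorem~\ref{thm:bounds}). It also shows that a finite budget acts like risk aversion, and that $\V_\infty-\V_C=\sigma^2/C+o(1/C)$ for an explicit variance $\sigma^2$. For generic Receiver payoffs, $\sigma^2>0$ unless $\V_\infty=\V_{CT}$ (Theorem~\ref{thm:rate}).

\subsection{Related Literature}

The closest paper is \citet{LY}. We take from it the model, the belief-based program and its dual, and the first step in the analysis of a flat value (Proposition~\ref{prop:flat} below). Our Theorem~\ref{thm:main} contains their Theorems 2 and 3, and our Theorem~\ref{thm:rate} refines their max-min formula for $\V_\infty$. Their proof uses the large budget to exclude the case that produces a cliff. The analysis of that case is the new part of the proof of Theorem~\ref{thm:main}.

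Mediated communication goes back to \citet{Myerson} and \citet{Forges}. It lies between cheap talk \citep{CS} and Bayesian persuasion \citep{KG}. \citet{Salamanca} develops the duality theory for Sender-optimal mediation. For transparent motives, \citet{LR} characterize cheap talk, and Lemma~\ref{lem:secure} below adapts their securability argument. \citet{CD} express truthful reporting as a zero-covariance condition. They characterize, for almost all priors, when mediation beats cheap talk, and they extend the analysis to costly signaling. The comparison with cheap talk inside our Theorem~\ref{thm:start} is a criterion of this kind, made explicit in the budget. They also reweight posteriors according to the Sender's payoff, to show that mediation attains the persuasion value only if cheap talk does. Lemma~\ref{lem:mobius} builds on that idea by transforming the payoffs as well, so that reporting incentives survive.

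Money burning without a mediator is studied by \citet{AB} and \citet{Kartik}. \citet{DLM} show that costly messages can help when a blockchain mediates. \citet{Geffner} studies burning that is contingent on a state verified afterwards, whereas nothing is verified here. The cautious Sender of Section~\ref{sec:large} is due to \citet{DS}, and Assumption~\ref{ass:LY} appears in \citet{LRS}.

\section{Model}\label{sec:model}

Section~\ref{sec:setup} recalls the game of \citet{LY}. Section~\ref{sec:simplify} puts the Sender's problem in the form that we use.

\subsection{Basic Setup}\label{sec:setup}

\paragraph{Primitives.} The Sender (he) knows his type $\theta$, drawn from a set $\Theta$ of $n$ elements according to a full-support prior $\mu_0$. The Receiver (she) chooses $a$ from a finite set $A$ and obtains $u(a,\theta)$. The Sender obtains $v(a)$ minus the money burned. We delete actions that are never best responses, and normalize so that $\min v=0$ and $\max v=R>0$.

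\paragraph{Mechanisms and values.} A mechanism with budget $C\in[0,\infty]$ has finitely many reports. It assigns to each a finitely supported lottery over pairs consisting of a message and a real amount between $0$ and $C$ to be burned. The Sender commits to the mechanism, learns his type, and reports. The Receiver sees the realized pair and acts. Let $\V_C$ be the supremum of the Sender's ex ante payoff over mechanisms and their perfect Bayesian equilibria. Then $\V_C$ is nondecreasing, $\V_{CT}\le\V_0$, and $\V_\infty=\lim_{C\to\infty}\V_C$. We display the prior only when it varies.

\paragraph{Beliefs.} A vector $y\in Y\triangleq\RR^\Theta_+\setminus\{0\}$ stands for the belief proportional to it. We write $\delta_\theta$ for a unit vector, and $\RR^T$ for the vectors that vanish outside $T\subseteq\Theta$. With $u_a=u(a,\cdot)$, put
\[
B(y)=\arg\max_{a\in A}u_a\cdot y,\qquad \oV(y)=\max_{a\in B(y)}v(a),\qquad \uV(y)=\min_{a\in B(y)}v(a).
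\]
Note that $B(y')\subseteq B(y)$ for all $y'$ near $y$. The net payoffs available at $y$ form the interval $W_C(y)=[\uV(y)-C,\oV(y)]$. The set $K_a=\{0\}\cup\{y\in Y:a\in B(y)\}$ is a polyhedral cone.

A \emph{vertex} is an extreme point of one of the polytopes $K_a\cap\Delta(\Theta)$. The prior is \emph{regular} if it is not a convex combination of fewer than $n$ vertices. The other priors lie in finitely many hyperplanes, which depend only on $u$.

\subsection{Simplifying the Problem}\label{sec:simplify}

\begin{definition}
A finite family of messages $(y_i,w_i)\in Y\times\RR$ is \emph{balanced with value $k$} if
\begin{align}
\textstyle\sum_i y_i&=\mu_0,\tag{BP}\label{eq:BP}\\
\textstyle\sum_i (w_i-k)\,y_i&=0.\tag{IC}\label{eq:IC}
\end{align}
It is a \emph{$C$-plan} if, in addition, $w_i\in W_C(y_i)$ for every $i$.
\end{definition}

The value $\V_C$ is the supremum of the values of $C$-plans \citep[Corollary 1]{LY}. Indeed, given an equilibrium, let $i$ range over the Receiver's on-path observations. Let $y_i(\theta)$ be the joint probability of $i$ and $\theta$, and let $w_i$ be the Sender's expected net payoff after $i$. All types face the same decision problem, so they obtain the same payoff $k$, which is \eqref{eq:IC}. Conversely, given a $C$-plan, send $i$ with probability $y_i(\theta)/\mu_0(\theta)$ after report $\theta$, and choose a burn and a mixed best response that yield $w_i$. Every report then pays $k$.

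We use two results of \citet{LR}. First, $k$ is a cheap-talk equilibrium payoff at prior $\mu$ if and only if $\mu$ is a finite sum of vectors $y_i\in Y$ with $k\in W_0(y_i)$. Second,
\begin{equation}\tag{CT}\label{eq:CT}
\V_{CT}(\mu)=\max\Big\{\min_i\oV(y_i)\;:\;y_i\in Y,\ \textstyle\sum_i y_i=\mu\Big\}.
\end{equation}

Liu and Yu's leading example turns out to be an extreme case of our bounds.

\begin{example}[The salesman]\label{ex:sales}
There are two types $H$ and $L$, with $\mu_0(H)=p<1/2$. The Receiver is willing to buy when $y(H)\ge y(L)$ and to decline when $y(H)\le y(L)$. The Sender obtains $1$ from a sale and $0$ otherwise.
\end{example}

\section{Sender-optimal Plans}\label{sec:dual}

This section collects what we need from duality. The substance is due to \citet{LY}. The appendix contains short proofs in our notation.

A \emph{certificate for $(C,k)$} is a pair of linear functionals $\omega,\ell$ on $\RR^\Theta$ with $\omega(\mu_0)=1$, $\ell(\mu_0)=0$ and
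\begin{equation}\label{eq:cert}
(w-k)\,\omega(y)\le \ell(y)\qquad\text{for all }y\in Y\text{ and }w\in W_C(y).
\end{equation}
The functional $\omega$ is Liu and Yu's distorted weight.

\begin{lemma}\label{lem:dual}
Let $C<\infty$.
\begin{enumerate}
\item[(i)] If $(\omega,\ell)$ is a certificate for $(C,k)$, then $\V_C\le k$, and \eqref{eq:cert} binds at every message of every $C$-plan with value $k$.
\item[(ii)] There is a certificate for $(C,\V_C)$. There is also an optimal $C$-plan in which every $y_i$ is proportional to a vertex.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:flat}
Suppose that $C_1<C_2<\infty$ and $\V_{C_1}=\V_{C_2}=k$. Let $(y_i,w_i)$ be an optimal $C_1$-plan and $(\omega,\ell)$ a certificate for $(C_2,k)$. Then $\ell(y_i)=0$ for all $i$, and $\omega(y_i)=0$ whenever $w_i\ne k$. If $\mu_0$ is regular, then $\ell\equiv0$.
\end{proposition}

Thus, when the value is flat, every message whose payoff differs from $k$ lies where both functionals vanish.

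\section{Money Burning without a Budget Threshold}\label{sec:main}

We consider two conditions on the Receiver. The first is the one imposed by Liu and Yu.

\begin{assumption}\label{ass:LY}
For every $y\in Y$ and $a\in B(y)$, some $y'\in Y$ with the same support as $y$ has $B(y')=\{a\}$.
\end{assumption}

\begin{assumption}\label{ass:ND}
For every $y\in Y$ with support $T\ne\Theta$, the restrictions to $T$ of the vectors $u_a$, $a\in B(y)$, are affinely independent.
\end{assumption}

Assumption~\ref{ass:ND} is the nondegeneracy condition of bimatrix games \citep[Section 2.6]{vS}, imposed only on the Receiver and only at boundary beliefs. It does not involve $v$, $\mu_0$ or $C$.

\begin{lemma}\label{lem:generic}
Assumption~\ref{ass:ND} holds for all $u$ in an open set whose complement has Lebesgue measure zero. If $n\le3$, it is implied by Assumption~\ref{ass:LY}.
\end{lemma}

Define $\bar C\triangleq\V_{CT}-\min_\theta\oV(\delta_\theta)$. By \eqref{eq:CT}, $0\le\bar C\le R$.

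\begin{theorem}\label{thm:main}
Let $0\le C_1<C_2\le\infty$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] Assumption~\ref{ass:ND};
\item[(b)] Assumption~\ref{ass:LY}, and $n\le3$;
\item[(c)] Assumption~\ref{ass:LY}, and $\mu_0$ is regular;
\item[(d)] Assumption~\ref{ass:LY}, and $C_2>\bar C$.
\end{enumerate}
Then either $\V_{C_2}>\V_{C_1}$ or $\V_{C_2}=\V_0=\V_{CT}$.
\end{theorem}

\begin{proof}[Proof Overview]
Suppose that the value is flat at a level $k>\V_{CT}$. Let $S$ be the set of types who send a message with $w_i\ne k$. Proposition~\ref{prop:flat} forces $\ell$ to be a multiple of $\omega$ on $\RR^S$. If $\omega$ vanishes there, a small move into the interior of the simplex violates \eqref{eq:cert}. Otherwise the hyperplane $\omega=0$ is a cliff in the face $\Delta(S)$. For some $c$, action payoffs are at most $c$ on one side and at least $c+C_2$ on the other, and $c+C_2\le\V_{CT}$. This is incompatible with (c) and (d). Under (a) or (b), the Receiver has the same two best responses all along the cliff. But the cliff must contain both a belief with $\oV<k$ and a belief with $\oV>k$.
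\end{proof}

In particular, under (a), (b) or (c), if $0<C<\infty$ and $\V_C>\V_{CT}$, then every optimal mechanism burns the whole budget with positive probability. Otherwise its plan would be feasible with a smaller budget.

Assumption~\ref{ass:LY} alone is not enough for the theorem.

\begin{proposition}\label{prop:counter}
For every $n\ge4$ and $b\ge1$, there is a game with $n$ types and five actions that satisfies Assumption~\ref{ass:LY}, has $\bar C=b$ and $R=b+2$, and has
\[
\V_{CT}=b<b+1=\V_C\qquad\text{for all }C\in[0,b].
\]
\end{proposition}

Hence three types is the most that (b) can allow, regularity cannot be dropped from (c), and the inequality in (d) cannot be made weak. Letting $b$ grow shows that, under Assumption~\ref{ass:LY} alone, no threshold $\gamma R$ with $\gamma<1$ works for all games.

We next determine which case of \eqref{eq:D} occurs. If $\V_{CT}=R$, there is nothing to improve. Otherwise write $s=\V_{CT}$, let $s^+$ be the smallest element of $v(A)$ above $s$, and let $U=\{y\in Y:\oV(y)>s\}$. Put
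\[
C^*\triangleq\begin{cases}
s^+-s&\text{if }U=\{y\in Y:h(y)\le0\}\text{ for some linear }h,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:start}
Suppose that Assumption~\ref{ass:LY} holds, $\mu_0$ is regular and $\V_{CT}<R$. Then $\V_C$ is constant on $[0,C^*]$ and strictly increasing on $[C^*,\infty]$. In particular, $\V_C>\V_0$ if and only if $C>C^*$.
\end{theorem}

A small budget is therefore useless only when a single linear test on the belief decides whether the Sender can get more than his cheap-talk payoff. For comparison, Proposition 3 of \citet{LY} gives $\V_C>\V_0$ for $C>R$.

\section{The Value of the Budget}\label{sec:quant}

This section measures the gain from a larger budget. No assumption on the Receiver is made unless it is stated. The main tool is the following invariance.

\begin{lemma}\label{lem:mobius}
Let $(y_i,w_i)$ be balanced with value $k$. Let $f=N/D$, where $N$ and $D$ are affine functions and $D(w_i)>0$ for all $i$. Then $D(k)>0$, and the family
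\[
\Big(\frac{D(w_i)}{D(k)}\,y_i,\ f(w_i)\Big)
\]
is balanced with value $f(k)$.
\end{lemma}

The new family induces the same posteriors as the old one. Only their probabilities and the net payoffs change.

\begin{theorem}\label{thm:bounds}
Let $0\le C_1<C_2<\infty$, and write $d=C_2-C_1$ and $k=\V_{C_1}$.
\begin{enumerate}
\item[(i)] If $\alpha<k<\beta$, where $\alpha$ and $\beta$ are consecutive elements of $v(A)$, then
\[
\V_{C_2}-\V_{C_1}\ \ge\ \frac{d\,(k-\alpha)(\beta-k)}{(C_1+\alpha)(C_2+\beta)+d\,(k-\alpha)}.
\]
\item[(ii)] If $C_1>R$, then
\[
\V_{C_2}-\V_{C_1}\ \le\ \frac{d\,k\,(R-k)}{(C_1-R)\,C_2+d\,k}.
\]
\end{enumerate}
For each bound there is a two-type game in which it is positive and holds with equality for all admissible pairs of budgets.
\end{theorem}

\begin{proof}[Proof Overview]
For (i), apply Lemma~\ref{lem:mobius} with a concave $f$ that fixes $\alpha$ and $\beta$. It raises $k$ and weakly lowers every action payoff, and the extra budget pays for the reductions. For (ii), use a convex map that fixes $0$ and $R$ and shrinks the largest burns.
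\end{proof}

The bounds say that two cross-ratios are monotone. Let
\begin{equation}\label{eq:cross}
\Phi(C)=\frac{\V_C-\alpha}{\beta-\V_C}\cdot\frac{C+\beta}{C+\alpha},
\qquad
\Psi(C)=\frac{\V_C}{R-\V_C}\cdot\frac{C}{C-R}.
\end{equation}
Then $\Phi$ is nondecreasing as long as $\alpha<\V_C<\beta$, and $\Psi$ is nonincreasing as long as $C>R$ and $\V_C<R$.

\begin{corollary}\label{cor:uniform}
In every game, $\V_\infty-\V_C\le\big(\sqrt{C}-\sqrt{C-R}\big)^2$ for all $C>R$. For each such $C$ and $R$, some game attains the bound.
\end{corollary}

The bound does not depend on the prior or on the numbers of types and actions. For instance, a budget of $5R$ always brings the Sender within $0.056R$ of $\V_\infty$.

\subsection{Large Budgets}\label{sec:large}

Let $\Pi$ be the polytope of obedient recommendation rules, that is, of tuples $\pi=(y_a)_{a\in A}$ with $y_a\in K_a$ and $\sum_a y_a=\mu_0$. For $\lambda\in\Delta(\Theta)$ and $g:A\to\RR$, put
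\[
\EE_{\lambda,\pi}[g]=\sum_{\theta,a}\lambda(\theta)\frac{y_a(\theta)}{\mu_0(\theta)}\,g(a),
\qquad
\val(g)=\max_{\pi\in\Pi}\min_{\lambda\in\Delta(\Theta)}\EE_{\lambda,\pi}[g].
\]
This is the value of a cautious Sender with utility $g$, who has full commitment and maximizes the payoff of his worst-off type. \citet[Proposition 4]{LY} show that $\V_\infty=\val(v)$. A finite budget makes this cautious Sender risk averse.

\begin{proposition}\label{prop:risk}
For $x>0$, let $F(x)$ be the certainty equivalent of a cautious Sender with utility $-1/(v+x)$, defined by
\[
\frac{-1}{F(x)+x}=\val\Big(\frac{-1}{v+x}\Big).
\]
Then $F(C-R)\le\V_C\le F(C)$ for every finite $C>R$.
\end{proposition}

Let $\Pi^*$ and $\Lambda^*$ be the sets of optimal strategies in the zero-sum game that defines $\val(v)$, and let
\[
\sigma^2\triangleq\min_{\pi\in\Pi^*}\max_{\lambda\in\Lambda^*}\EE_{\lambda,\pi}\big[(v-\V_\infty)^2\big].
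\]
Since $\EE_{\lambda,\pi}[v]=\V_\infty$ for all such pairs, $\sigma^2$ is a variance of the Sender's action payoff under a worst-case subjective prior.

\begin{theorem}\label{thm:rate}
As $C\to\infty$,
\[
\V_C=\V_\infty-\frac{\sigma^2}{C}+o\Big(\frac1C\Big).
\]
Under Assumption~\ref{ass:LY} or Assumption~\ref{ass:ND}, $\sigma^2=0$ if and only if $\V_\infty=\V_{CT}$.
\end{theorem}

For generic Receiver payoffs and every prior, then, either no budget improves on cheap talk, or the loss from a finite budget is of exact order $1/C$.

\subsection{The Salesman Example}

In Example~\ref{ex:sales} the prior is regular, $s=0$, $s^+=1$, and $U$ is a half-space. Theorem~\ref{thm:start} gives $C^*=1$. This agrees with the computation of \citet[Section 5.3]{LY}: with $m=p/(1-p)$, the value is $0$ for $C\le1$ and
\begin{equation}\label{eq:sales}
\V_C=\frac{m(C-1)}{C-m}=m-\frac{m(1-m)}{C-m}\qquad\text{for }C>1.
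\end{equation}
Here $\sigma^2=m(1-m)$ is the variance of the low type's sales. Also $\Psi(C)=m/(1-m)$ is constant, so Theorem~\ref{thm:bounds}(ii) binds. Among all games with $R=1$ and $\V_\infty=m$, the salesman has the lowest value at every budget.

\section{Discussion}\label{sec:discuss}

Some condition on the Receiver is needed for \eqref{eq:D}. In Example 2 of \citet{LY}, $\V_{CT}<\V_0=\V_\infty$. Even without such a condition, flat stretches are very restricted. By Theorem~\ref{thm:bounds}(i), they can occur only at levels in $v(A)$. At regular priors they can occur only at two levels.

\begin{proposition}\label{prop:noass}
Let $u$ be arbitrary and $\mu_0$ regular. If $C_1<C_2$ and $\V_{C_1}=\V_{C_2}$, then this common value is $\V_{CT}$ or $\V_\infty$.
\end{proposition}

Some restriction on the prior is likewise needed in Theorem~\ref{thm:start}. In Example 4 of \citet{LY}, the prior is itself a vertex and $\V_{CT}=\V_\infty<R$. Theorems~\ref{thm:main}, \ref{thm:bounds} and~\ref{thm:rate} cover such priors, but we give no formula there for the budget at which burning starts to pay.

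\section{Concluding Remarks}

The strict value of extra burning capacity does not depend on a large stake. For generic Receiver payoffs, once the mediator beats cheap talk, every increase in the budget helps the Sender, and no finite budget exhausts the gains. Under Liu and Yu's condition, an exception requires at least four types, a degenerate Receiver, a non-regular prior and budgets of at most $\bar C$, all at once. Our proofs use transparent motives and the finiteness of the type and action sets.

\newpage
\appendix
\section*{\centering Appendix}

\section{Omitted Examples}

\subsection{A Flat Value above Cheap Talk}

\begin{example}\label{ex:counter}
Let $\Theta=\{1,2,3,4\}$, $\mu_0=(3,4,8,1)/16$ and $b\ge1$. Payoffs are as follows. The last column lists a vector $e_a$ with $B(e_a)=\{a\}$.
\[
\begin{array}{c|c|c|c}
a&u_a&v(a)&e_a\\\hline
a_1&(0,0,0,0)&0&\delta_3\\
a_2&(3,-1,-1,0)&0&(1,0,2,0)\\
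a_3&(1,1,-1,0)&b&\delta_2\\
a_4&(4,0,-2,0)&b+2&\delta_1\\
a_5&(0,0,-1,1)&b+1&\delta_4
\end{array}
\]
\end{example}

Among the first four actions, the Receiver makes two separate binary choices. At $x=(x_1,\dots,x_4)$, she prefers $a_3$ to $a_1$, and $a_4$ to $a_2$, when $x_1+x_2>x_3$. She prefers $a_2$ to $a_1$, and $a_4$ to $a_3$, when $3x_1>x_2+x_3$. The first boundary is the cliff, and the second crosses it.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
\textbf{Assumption~\ref{ass:LY}.} It suffices to show that $a\in B(x)$ implies $\supp e_a\subseteq\supp x$, because then $x+e_a$ has the same support as $x$ and $B(x+e_a)=\{a\}$. If $a=a_5$, comparison with $a_1$ and $a_3$ gives $x_4\ge x_3$ and $x_4\ge x_1+x_2$, so $x_4>0$. If $a\ne a_5$, then $(x_1,x_2,x_3)\ne0$, and:
\begin{itemize}
\item for $a\in\{a_1,a_2\}$ we have $x_3\ge x_1+x_2$, so $x_3>0$;
\item for $a\in\{a_2,a_4\}$ we have $3x_1\ge x_2+x_3$, so $x_1>0$;
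\item for $a=a_3$ we have $x_1+x_2\ge x_3\ge3x_1-x_2$, so $x_2>0$.
\end{itemize}

\textbf{$\V_0\ge b+1$.} The following messages form a $0$-plan with value $b+1$:
\[
\begin{array}{c|cccc}
16\,y_i&(0,2,2,0)&(2,2,4,0)&(1,0,1,0)&(0,0,1,1)\\\hline
B(y_i)&\{a_1,a_3\}&\{a_1,a_2,a_3,a_4\}&\{a_2,a_4\}&\{a_1,a_5\}\\
w_i&b&b+2&b-1&b+1
\end{array}
\]
The vectors sum to $(3,4,8,1)$, and \eqref{eq:IC} reads $-(0,2,2,0)+(2,2,4,0)-2(1,0,1,0)=0$.

\textbf{$\V_b\le b+1$.} Let $\omega(x)=16(x_3-x_1-x_2)$ and $\psi(x)=16(b+1)x_4$, so that $\omega(\mu_0)=1$ and $\psi(\mu_0)=b+1$. We claim that $w\,\omega(x)\le\psi(x)$ for $x\in K_a$ and $w\in\{v(a)-b,v(a)\}$. For $a_1$ and $a_2$, we have $\omega(x)\ge0\ge w$. For $a_3$ and $a_4$, we have $\omega(x)\le0\le w$. For $a_5$, we have $\omega(x)\le16x_3\le16x_4$ and $0\le w\le b+1$. This proves the claim, so $(\omega,\psi-(b+1)\omega)$ is a certificate for $(b,b+1)$.

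\textbf{$\V_{CT}=b$.} The four messages above have $\oV\ge b$, so $\V_{CT}\ge b$. If $\V_{CT}>b$, then \eqref{eq:CT} gives $\mu_0=x+z$ with $x\in K_{a_4}$ and $z\in K_{a_5}$. Since $\mu_0(1)+\mu_0(2)+\mu_0(4)=\mu_0(3)$,
\[
0=(x_1+x_2-x_3)+x_4+z_1+z_2+(z_4-z_3).
\]
All five terms are nonnegative, so all vanish, and $x=(3,4,7,0)/16$. But then $u_{a_4}\cdot x<0=u_{a_1}\cdot x$, a contradiction. As $\oV(\delta_3)=0$, we also get $\bar C=b$.

\textbf{More types.} For $n>4$, split type $4$ into $n-3$ equally likely copies. Summing the copies' coordinates, or dividing the fourth coordinate equally among them, preserves best responses, \eqref{eq:BP} and \eqref{eq:IC}. So all values are unchanged. Assumption~\ref{ass:LY} holds as before, with $e_{a_5}$ the unit vector of any copy in the support.
\end{proof}

\subsection{Sharpness of Theorem~\ref{thm:bounds}}\label{app:sharp}

By \eqref{eq:sales}, Example~\ref{ex:sales} has constant $\Psi$, so it attains bound (ii). For bound (i) we use the platform example of \citet{CD}, with general Sender payoffs.

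\begin{example}
There are two types $H$ and $L$, with $\mu_0(H)=p<1/3$. Three actions are optimal when the probability of $H$ lies in $[0,1/3]$, $[1/3,2/3]$ and $[2/3,1]$, respectively. They pay the Sender $\alpha$, $\beta$ and $0$, where $0<\alpha<\beta$.
\end{example}

Put $r=2p/(1-p)$ and $q=(C+\alpha)/(C+\beta-r(\beta-\alpha))$. Both lie in $(0,1)$. Let the mediator send a pooling message with probability $q$ after report $H$, and with probability $rq$ after report $L$. Its posterior is $1/3$, and the Receiver takes the action worth $\beta$. Otherwise the mediator reveals the report, and burns $C$ if it is $H$. Both reports pay
\[
k=\alpha+rq(\beta-\alpha)=q\beta-(1-q)C,
\qquad\text{and}\qquad
\frac{k-\alpha}{\beta-k}\cdot\frac{C+\beta}{C+\alpha}=\frac r{1-r}.
\]
In any equilibrium, obedience limits to $r$ the probability that type $L$ obtains the middle action. So $\V_\infty\le\alpha+r(\beta-\alpha)$. It follows that $\alpha<\V_C<\beta$ and $\Phi(C)\ge r/(1-r)$ for all $C$, while $\lim_{C\to\infty}\Phi(C)\le r/(1-r)$. Since $\Phi$ is nondecreasing, it is constant. Thus bound (i) holds with equality for all $C_1<C_2$.

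\section{Omitted Proofs}

\subsection{Omitted Proofs in Section~\ref{sec:dual}}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
(i) For a $C$-plan with value $k'$, the nonnegative terms $\ell(y_i)-(w_i-k)\omega(y_i)$ sum to $k-k'$.

(ii) Consider the linear program that maximizes $k$ over $k\in\RR$ and $y_a,z_a\in K_a$, subject to
\[
\sum_a(y_a+z_a)=\mu_0,\qquad\sum_a\big(v(a)y_a+(v(a)-C)z_a\big)=k\mu_0.
\]
Every $C$-plan gives a feasible point with the same value: split each message between the two endpoints of $W_C(y_i)$, and merge by action. Every feasible point gives a $C$-plan whose posteriors are vertices: decompose $y_a$ and $z_a$ along the extreme rays of $K_a$. The program is feasible and bounded, so it attains the value $\V_C$.

By linear programming duality, there are linear functionals $\omega$ and $\psi$ such that $\V_C$ is the supremum of
\[
k+\omega\Big(\sum_a\big(v(a)y_a+(v(a)-C)z_a\big)-k\mu_0\Big)+\psi\Big(\mu_0-\sum_a(y_a+z_a)\Big)
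\]
over all $k\in\RR$ and $y_a,z_a\in K_a$. Finiteness forces $\omega(\mu_0)=1$, and $w\,\omega\le\psi$ on $K_a$ for $w\in\{v(a)-C,v(a)\}$. The supremum is then $\psi(\mu_0)$. Put $\ell=\psi-\V_C\,\omega$. Inequality \eqref{eq:cert} holds at both endpoints of $W_C(y)$, and hence on the whole interval.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
The plan is also a $C_2$-plan with value $k$, so $\ell(y_i)=(w_i-k)\omega(y_i)$. The lower payoff $w_i-(C_2-C_1)$ belongs to $W_{C_2}(y_i)$, so \eqref{eq:cert} gives $\omega(y_i)\ge0$. Applying $\ell$ to \eqref{eq:IC} yields
\[
0=\sum_i(w_i-k)\ell(y_i)=\sum_i(w_i-k)^2\omega(y_i).
\]
Every term vanishes, which proves the first two assertions.

Now choose the plan so that its posteriors are vertices. If $\ell\not\equiv0$, they lie in the $(n-1)$-dimensional kernel of $\ell$. By Carath\'eodory's theorem for cones, $\mu_0$ is a nonnegative, hence convex, combination of at most $n-1$ of them. So $\mu_0$ is not regular.
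\end{proof}

\subsection{Omitted Proofs in Section~\ref{sec:main}}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
For distinct actions $a_0,\dots,a_j$ and a nonempty $T\subseteq\Theta$, consider the $j\times|T|$ matrix with entries $u(a_i,\theta)-u(a_0,\theta)$. Outside the zero sets of finitely many nonzero polynomials in $u$, every such matrix has rank $\min\{j,|T|\}$. If $B(y)=\{a_0,\dots,a_j\}$ and $\supp y=T$, then $y$ lies in the kernel of the matrix. The rank is therefore less than $|T|$, so it equals $j$. This is affine independence.

Now let $n\le3$, let Assumption~\ref{ass:LY} hold, and let $y$ be a belief with support $T\ne\Theta$ and $|B(y)|\ge2$. Assumption~\ref{ass:LY} excludes $|T|=1$, so $y$ is interior to an edge. Each $a\in B(y)$ is the only best response at some other point $y'$ of that edge, and hence on the segment $(y,y']$. Two such segments cannot lie on the same side of $y$. So there are exactly two best responses, and their payoff vectors differ on $T$.
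\end{proof}

We use Assumption~\ref{ass:ND} in the following way. Let $y$ have support $T\ne\Theta$, and let $r:B(y)\to\RR$ be any function. By affine independence, there is $z\in\RR^T$ such that $u_a\cdot z-r(a)$ is constant on $B(y)$. We say that $z$ \emph{represents} $r$. For every such $z$ and all small $\eps>0$,
\begin{equation}\label{eq:tie}
\supp(y+\eps z)=T\qquad\text{and}\qquad B(y+\eps z)=\arg\max_{a\in B(y)}r(a).
\end{equation}
In particular, Assumption~\ref{ass:ND} gives the conclusion of Assumption~\ref{ass:LY} at every $y$ without full support.

The next lemma shortens the boundary step in the proof of Theorem 2 of \citet{LY}.

\begin{lemma}\label{lem:face}
Let Assumption~\ref{ass:LY} or Assumption~\ref{ass:ND} hold. Let $\omega,\ell$ be linear, with $\omega(\mu_0)=1$, $\ell(\mu_0)=0$, and $(v(a)-k)\omega\le\ell$ on $K_a$ for every $a$. If $y\in Y$ has support $T$, $\ell(y)=0$, and $\omega$ vanishes on $\RR^T$, then $\oV(y)\le k$.
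\end{lemma}

\begin{proof}
We have $T\ne\Theta$ because $\omega(\mu_0)=1$. The inequality gives $\ell(\delta_\theta)\ge0$ for $\theta\in T$. As $\ell(y)=0$, it follows that $\ell$ vanishes on $\RR^T$. Take $a\in B(y)$, and take $y'$ with support $T$ and $B(y')=\{a\}$. For small $\eps>0$, the vector $y'+\eps\mu_0$ lies in $K_a$. At this vector the inequality reads $(v(a)-k)\eps\le0$.
\end{proof}

\begin{lemma}\label{lem:cliff}
Let Assumption~\ref{ass:ND} hold, let $S\subsetneq\Theta$, and let $\omega$ be linear. Put $L=\{y\in Y\cap\RR^S:\omega(y)=0\}$. Suppose that $A$ is partitioned into two classes, and that a vector $y\in Y\cap\RR^S$ lies in $L$ if and only if $B(y)$ meets both classes. Then $B$ is constant on $L$.
\end{lemma}

\begin{proof}
Fix $y\in L$, and let $E$ be the intersection of $B(y)$ with one class. Suppose that $|E|\ge2$. For each $e\in E$, let $z_e$ represent $-\mathbf 1_{\{e\}}$. By \eqref{eq:tie}, $B(y+\eps z_e)=B(y)\setminus\{e\}$ for small $\eps>0$. This set still meets both classes, so $\omega(z_e)=0$.

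The vector $z=-\sum_{e\in E}z_e$ represents $\mathbf 1_E$ and has $\omega(z)=0$. Hence, for small $\eps>0$, $y+\eps z$ lies in $L$ although $B(y+\eps z)=E$ meets only one class. This is a contradiction.

So $|B(y)|=2$ throughout $L$. Since $B(y')\subseteq B(y)$ for $y'$ near $y$, the map $B$ is locally constant on $L$. As $L$ is convex, $B$ is constant on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:generic}, (b) implies (a). Suppose that the conclusion fails, so that $\V_{C_1}=\V_{C_2}=k>\V_{CT}$. If $C_2=\infty$, replace it by a finite number above $C_1$ and $\bar C$. Take an optimal $C_1$-plan $(y_i,w_i)$ and a certificate $(\omega,\ell)$ for $(C_2,k)$.

Let $I=\{i:w_i\ne k\}$. By \eqref{eq:CT}, some message $j$ has $\oV(y_j)\le\V_{CT}$, and so $w_j<k$. By \eqref{eq:IC}, some message $j'$ has $w_{j'}>k$. Thus $j,j'\in I$ and
\begin{equation}\label{eq:two}
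\oV(y_j)\le\V_{CT}<k<\oV(y_{j'}).
\end{equation}
By Proposition~\ref{prop:flat}, $\omega(y_i)=\ell(y_i)=0$ for $i\in I$. Put $\bar y=\sum_{i\in I}y_i$ and $S=\supp\bar y$.

\textbf{Step 1: $\omega$ changes sign on $S$.} If $\omega$ vanished on $\RR^S$, Lemma~\ref{lem:face} would give $\oV(y_{j'})\le k$, contrary to \eqref{eq:two}. Since $\omega(\bar y)=0$ and $\bar y$ is positive on $S$, there are $\theta^+,\theta^-\in S$ with $\omega(\delta_{\theta^+})>0>\omega(\delta_{\theta^-})$.

\textbf{Step 2: $\ell$ is a multiple of $\omega$ on $\RR^S$.} Let $z\in\RR^S$ satisfy $\omega(z)=0$. For small $\eps>0$, both vectors $\bar y\pm\eps z$ lie in $Y$, and $\omega$ vanishes at them. By \eqref{eq:cert}, $0\le\ell(\bar y\pm\eps z)=\pm\eps\ell(z)$, so $\ell(z)=0$. Hence there is a real number $c$ with $\ell=(c-k)\omega$ on $\RR^S$.

\textbf{Step 3: the cliff.} For $y\in Y\cap\RR^S$, inequality \eqref{eq:cert} now says that $(w-c)\omega(y)\le0$ for all $w\in W_{C_2}(y)$. Therefore
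\begin{equation}\label{eq:cliff}
\omega(y)>0\ \Longrightarrow\ \oV(y)\le c,
\qquad\qquad
\omega(y)<0\ \Longrightarrow\ \uV(y)\ge c+C_2.
\end{equation}
If $\omega(y)=0$, apply \eqref{eq:cliff} to $y+\eps\delta_{\theta^+}$ and $y+\eps\delta_{\theta^-}$ for small $\eps>0$. This shows that $B(y)$ contains an action with $v\le c$ and an action with $v\ge c+C_2$. Applying this observation to $y_j$, and \eqref{eq:cliff} to $\delta_{\theta^+}$, we obtain
\begin{equation}\label{eq:chain}
\oV(\delta_{\theta^+})\le c<c+C_2\le\oV(y_j)\le\V_{CT}<k.
\end{equation}

\textbf{Step 4: the contradiction.} By \eqref{eq:chain}, $C_2\le\bar C$, which contradicts (d). Also $c\ne k$, so $\ell(\delta_{\theta^+})\ne0$. By Proposition~\ref{prop:flat}, this contradicts (c).

Finally, assume (a). We have $S\ne\Theta$, since otherwise $0=\ell(\mu_0)=c-k$. Partition $A$ into $\{v\le c\}$ and $\{v>c\}$. Step 3 verifies the hypothesis of Lemma~\ref{lem:cliff}. Both $y_j$ and $y_{j'}$ lie in $L$, so $B(y_j)=B(y_{j'})$. This contradicts \eqref{eq:two}.
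\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:start}]
We show that, for $0<C<\infty$,
\begin{equation}\label{eq:start}
\V_C=s\quad\Longleftrightarrow\quad C\le C^*.
\end{equation}
This gives constancy on $[0,C^*]$. It also gives $\V_{C_2}>s$ whenever $C_2>C^*$, so strict monotonicity follows from Theorem~\ref{thm:main}(c).

First we check that $\V_{CT}(\mu)=s$ for all beliefs $\mu$ near $\mu_0$. By \eqref{eq:CT}, $\V_{CT}(\mu)\in v(A)$, and $P_t=\{\mu:\V_{CT}(\mu)\ge t\}$ is the convex hull of the polytopes $K_a\cap\Delta(\Theta)$ with $v(a)\ge t$. Every boundary point of $P_t$, relative to the affine hull of the simplex, is a convex combination of fewer than $n$ vertices. So $\mu_0$ is interior to $P_s$. It also lies outside the closed set $P_{s^+}$.

Suppose that $\V_C=s$, and take a certificate $(\omega,\ell)$ for $(C,s)$. By \eqref{eq:cert}, $\ell(y)\ge0$ whenever $s\in W_0(y)$. Every belief near $\mu_0$ is a sum of such vectors, because $s$ is a cheap-talk payoff there. So $\ell\ge0$ near $\mu_0$. As $\ell(\mu_0)=0$, we get $\ell\equiv0$. Thus $\oV\le s$ where $\omega>0$, and $\uV\ge s+C$ where $\omega<0$.

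By Assumption~\ref{ass:LY}, an action with payoff $s^+$ is the only best response on some nonempty open subset of $Y$. On that set $\omega\le0$, so $\omega<0$ at some point of it. Hence $s^+\ge s+C$. Moreover, every point of $Y$ with $\omega\le0$ is then a limit of points with $\omega<0$, and so it lies in $U$. Therefore $U=\{y\in Y:\omega(y)\le0\}$, and $C\le s^+-s=C^*$.

Conversely, let $0<C\le C^*$, so that $U=\{y\in Y:h(y)\le0\}$ for a linear $h$. Since $\oV(\mu_0)\le s$, we can scale $h$ so that $h(\mu_0)=1$. If $v(a)>s$, then $h\le0$ on $K_a$ and $v(a)-C\ge s$. If $v(a)\le s$, choose $y'$ with $B(y')=\{a\}$. For $y\in K_a$ and $\eps>0$, we have $B(y+\eps y')=\{a\}$, so $h(y+\eps y')>0$. Thus $h\ge0$ on $K_a$. In both cases $(w-s)h\le0$ on $K_a$ for $w\in\{v(a)-C,v(a)\}$. So $(h,0)$ is a certificate for $(C,s)$, and $\V_C=s$.
\end{proof}

\subsection{Omitted Proofs in Section~\ref{sec:quant}}

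\begin{proof}[Proof of Lemma~\ref{lem:mobius}]
By \eqref{eq:BP} and \eqref{eq:IC}, $\sum_ig(w_i)y_i=g(k)\mu_0$ for every affine $g$. Taking $g=D$ gives $D(k)>0$ and \eqref{eq:BP} for the new family. Taking $g=N-f(k)D$ gives \eqref{eq:IC}.
\end{proof}

The next lemma shows that the budget can be ignored at messages that pay at least the value of the family.

\begin{lemma}\label{lem:secure}
Let $(y_i,w_i)$ be balanced with value $k$, and suppose that $\min\{k,\uV(y_i)-C\}\le w_i\le\oV(y_i)$ for all $i$. Then $\V_C\ge k$.
\end{lemma}

\begin{proof}
If $\oV(\mu_0)\ge k$, no communication is needed. So assume that $\oV(\mu_0)<k$. Consider a message with $w_i<w_i'\triangleq\uV(y_i)-C$. Then $k\le w_i<w_i'$, so $r_i\triangleq(w_i-k)/(w_i'-k)$ lies in $[0,1)$.

Along the ray $y_i+t\mu_0$, $t\ge0$, we have $\uV>k$ at $t=0$ and $\oV<k$ for large $t$. These two conditions define disjoint open subsets of $[0,\infty)$. By connectedness, some $t_i$ satisfies neither, that is, $k\in W_0(y_i+t_i\mu_0)$. Replace the message by
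\[
(r_iy_i,\ w_i')\qquad\text{and}\qquad\big((1-r_i)(y_i+t_i\mu_0),\ k\big),
\]
omitting the first if $r_i=0$. This leaves \eqref{eq:IC} unchanged. After all such replacements, the vectors sum to a positive multiple of $\mu_0$. Rescaling gives a $C$-plan with value $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
(i) Take $t>0$ such that $D(w)=1+t(w-\alpha)$ is positive at $w=-C_1$, and define
\[
f(w)=\frac{w+t\beta(w-\alpha)}{D(w)}=w+\frac{t(w-\alpha)(\beta-w)}{D(w)}.
\]
Since $f'=(1+t(\beta-\alpha))/D^2$, the function $f$ is increasing and concave on $[-C_1,\infty)$. On this domain, $f(w)\le w$ outside $(\alpha,\beta)$, and $f(k)>k$. Put $e=-C_1-f(-C_1)\ge0$. We claim that
\begin{equation}\label{eq:push}
\V_{C_1+e}\ge f(k).
\end{equation}

Take an optimal $C_1$-plan. All its payoffs are at least $-C_1$, so Lemma~\ref{lem:mobius} applies. Because $\oV(y_i)\notin(\alpha,\beta)$, we have $f(w_i)\le f(\oV(y_i))\le\oV(y_i)$. If $w_i\ge k$, then $f(w_i)\ge f(k)$. If $w_i<k$, note that $w-f(w)$ is convex, equals $e$ at $-C_1$, and is negative at $k$. Hence $f(w_i)\ge w_i-e\ge\uV(y_i)-C_1-e$. Lemma~\ref{lem:secure} now gives \eqref{eq:push}.

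If $C_1+\alpha=0$, then every $t>0$ is allowed and $e=0$, so \eqref{eq:push} gives $k\ge f(k)>k$. This case therefore cannot occur, and we may take
\[
t=\frac{d}{(C_1+\alpha)(C_2+\beta)}.
\]
Then $D(-C_1)=(C_1+\beta)/(C_2+\beta)>0$ and $e=d$. So $\V_{C_2}\ge f(k)$, which is the stated bound. Its equivalence to the monotonicity of $\Phi$ in \eqref{eq:cross} follows from
\[
\frac{f(k)-\alpha}{\beta-f(k)}=\big(1+t(\beta-\alpha)\big)\frac{k-\alpha}{\beta-k}
=\frac{(C_2+\alpha)(C_1+\beta)}{(C_1+\alpha)(C_2+\beta)}\cdot\frac{k-\alpha}{\beta-k}.
\]

(ii) Put $\tau=d/(C_1(C_2-R))$, so that $1-\tau R=\frac{C_2(C_1-R)}{C_1(C_2-R)}>0$. Define
\[
g(w)=\frac{(1-\tau R)w}{1-\tau w}=w-\frac{\tau w(R-w)}{1-\tau w}.
\]
On $(-\infty,R]$ the denominator is positive, and $g$ is increasing and convex. Also $g(w)\le w$ on $[0,R]$. The convex function $g(w)-w$ vanishes at $0$ and equals $d$ at $R-C_2<0$. It is therefore at least $d$ for $w\le R-C_2$. So every $w\in W_{C_2}(y)$ satisfies
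\[
\uV(y)-C_1\le g(\uV(y)-C_2)\le g(w)\le g(\oV(y))\le\oV(y).
\]
By Lemma~\ref{lem:mobius}, $g$ turns an optimal $C_2$-plan into a $C_1$-plan, and hence $k\ge g(\V_{C_2})$. Rearranging gives $\V_{C_2}\le k/(1-\tau R+\tau k)$, which is the stated bound. Its equivalence to the monotonicity of $\Psi$ follows from $g(w)/(R-g(w))=(1-\tau R)\,w/(R-w)$.

The games that attain the bounds are in Appendix~\ref{app:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Take $C_1=C$ and let $C_2\to\infty$ in Theorem~\ref{thm:bounds}(ii). With $k=\V_C$ and $x=C-R+k$,
\[
\V_\infty-\V_C\le\frac{k(R-k)}{C-R+k}=2C-R-x-\frac{C(C-R)}{x}\le\big(\sqrt C-\sqrt{C-R}\big)^2.
\]
In Example~\ref{ex:sales}, with payoffs scaled by $R$, the first inequality binds. There $k$ ranges over $(0,R)$ as $p$ varies, so some $p$ gives $x=\sqrt{C(C-R)}$. The second inequality then binds too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:risk}]
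Call a balanced family \emph{$x$-admissible} if $-x\le w_i\le\oV(y_i)$ for all $i$. Every $C$-plan is $C$-admissible, and every $(C-R)$-admissible family is a $C$-plan. It therefore suffices to show that $F(x)$ is the largest value of an $x$-admissible family. Note that $F(x)\ge0$.

Take an $x$-admissible family with value $k\ge0$. Split each message between the payoffs $\oV(y_i)$ and $-x$, and merge the parts of the first kind by action. This gives $y_a\in K_a$ with
\begin{equation}\label{eq:floor}
\sum_ay_a\le\mu_0,\qquad\sum_a(v(a)+x)y_a=(k+x)\mu_0.
\end{equation}
Conversely, vectors $y_a\in K_a$ that satisfy \eqref{eq:floor} give an $x$-admissible family with value $k$: assign the payoff $v(a)$ to $y_a$ and the payoff $-x$ to $\mu_0-\sum_ay_a$, and drop zero vectors.

Substitute $y_a'=y_a(v(a)+x)/(k+x)$. Then \eqref{eq:floor} becomes
\[
(y'_a)_{a\in A}\in\Pi,\qquad\sum_a\frac{y_a'}{v(a)+x}\le\frac{\mu_0}{k+x}.
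\]
This system is solvable if and only if $\val(-1/(v+x))\ge-1/(k+x)$, that is, if and only if $k\le F(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We use the marginal value theorem of \citet{Mills}. It states that if a matrix game $G$ has sets of optimal mixed strategies $P^*$ and $Q^*$, and $H$ is a matrix of the same size, then as $\eps\downarrow0$ the value of $G+\eps H$ equals the value of $G$ plus $\eps\max_{p\in P^*}\min_{q\in Q^*}p^\top Hq+o(\eps)$. It applies to $\val$, with the extreme points of $\Pi$ and the types as pure strategies.

Write $m=\V_\infty=\val(v)$ and $\eps=1/(x+m)$. The function
\[
\varphi(w)=\frac1\eps-\frac1{\eps^2(w+x)}=\frac{w-m}{1+\eps(w-m)}
\]
is an increasing affine transformation of $-1/(w+x)$. Hence, as $x\to\infty$,
\[
\varphi(F(x))=\val(\varphi\circ v)=\val\big(v-m-\eps(v-m)^2\big)+O(\eps^2)=-\eps\sigma^2+o(\eps).
\]
Since $w-m=\varphi(w)/(1-\eps\varphi(w))$, we get $F(x)=m-\sigma^2/x+o(1/x)$. Proposition~\ref{prop:risk} gives the same expansion for $\V_C$.

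If $\V_\infty=\V_{CT}$, then $\V_C$ is constant, so $\sigma^2=0$. Conversely, suppose that $\sigma^2=0$. Choose $\pi=(y_a)\in\Pi^*$ and $\lambda\in\Lambda^*$ with $\EE_{\lambda,\pi}[(v-m)^2]=0$. Put $\omega(y)=\sum_\theta\lambda(\theta)y(\theta)/\mu_0(\theta)$. Then $\omega(\mu_0)=1$, and $(v(a)-m)\omega(y_a)=0$ for all $a$.

Because $\lambda$ is optimal, the maximum of $\sum_a(v(a)-m)\omega(y'_a)$ over $(y_a')\in\Pi$ is zero. Linear programming duality gives a linear $\ell$ with $\ell(\mu_0)=0$ and $(v(a)-m)\omega\le\ell$ on each $K_a$. The numbers $\ell(y_a)$ are nonnegative and sum to zero, so they all vanish.

Suppose that $y_a\ne0$ and $v(a)>m$. Then $\omega(y_a)=0$. As $\omega$ has nonnegative coefficients, it vanishes on $\RR^{\supp y_a}$. Lemma~\ref{lem:face} gives $v(a)\le\oV(y_a)\le m$, a contradiction. So every action recommended by $\pi$ pays at most $m$. Every type expects at least $m$ under $\pi$, so every recommended action pays exactly $m$. By \eqref{eq:CT}, $\V_{CT}\ge m$.
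\end{proof}

\subsection{Omitted Proofs in Section~\ref{sec:discuss}}

\begin{proof}[Proof of Proposition~\ref{prop:noass}]
We may assume that $C_2<\infty$. Let $k$ be the common value. Take an optimal $C_1$-plan $(y_i,w_i)$ and a certificate $(\omega,\ell)$ for $(C_2,k)$. By Proposition~\ref{prop:flat}, $\ell\equiv0$.

If $\omega\ge0$ on $Y$, then lowering $w$ preserves \eqref{eq:cert}. So $(\omega,0)$ is a certificate for $(C,k)$ for every finite $C$, and $k=\V_\infty$.

Otherwise $\omega$ is negative somewhere on $Y$. By \eqref{eq:cert}, $\uV\ge k+C_2$ wherever $\omega<0$. Taking limits gives $\oV>k$ wherever $\omega=0$. By Proposition~\ref{prop:flat}, each message has $w_i=k$ or $\omega(y_i)=0$. In both cases $\oV(y_i)\ge k$, so \eqref{eq:CT} gives $k=\V_{CT}$.
\end{proof}

\end{document}
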